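\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[Large constants in Lang's height conjecture]{Arbitrarily large constants in the statistical form of Lang's height conjecture}
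\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11G05, 11G50, 11J97}

\begin{document}

\begin{abstract}
Order the elliptic curves over $\Q$ by their height $H$. Le Boudec proved that, for $c<7/24$, almost all curves of positive rank have no non-torsion rational point of canonical height at most $c\log H$. We treat arbitrarily large values of $c$. Unconditionally, we prove that for every $c$ this property holds for a positive proportion of the curves of positive rank, and even for a proportion $1-\varepsilon$ of those lying in a suitable family defined by congruence conditions. Assuming Vojta's conjecture, we prove that it holds for almost all curves, and that for every $c>1/12$ the number of exceptions of height at most $X$ is $X^{3/4+o(1)}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A lower bound which is sharp for some elliptic curves may be far from the truth for a typical one. This is expected to be the case for the following prediction of Lang \cite[Page 92]{Lan78}. Here $\Delta_{\min}(E)$ is the minimal discriminant, and the canonical height is normalized by $\hat h_E(P)=\frac12\lim 4^{-n}h(x(2^nP))$, where $h$ is the absolute logarithmic Weil height.

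\begin{conj}[Lang]
\label{Lang}
The non-torsion rational points of the elliptic curves $E/\Q$ satisfy $\hat h_E(P)\gg\log|\Delta_{\min}(E)|$, with an absolute implied constant.
\end{conj}

Hindry and Silverman \cite{HS88} deduced this from Szpiro's conjecture. We ask here how large the constant can be taken if some curves may be discarded.

We keep the notation of \cite{LB19}. Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$. The family $\cF$ consists of the $E_{A,B}$ with $A,B\in\Z$ and $4A^3+27B^2\neq0$, such that no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. It is ordered by
\begin{equation*}
H(E_{A,B})=\max\{4|A|^3,27B^2\}.
\end{equation*}
Given $\cG\subset\cF$, let $\cG(X)$ be the set of its members of height at most $X$, and let $\cG_{\geq1}(X)$ be the set of those which moreover have positive rank. Thus $\#\cF(X)\asymp X^{5/6}$, and Bhargava and Skinner \cite{BSk14} showed that
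\begin{equation}
\label{positive rank}
\#\cF_{\geq1}(X)\asymp X^{5/6}.
\end{equation}
Lastly, $\mu(E)$ stands for the least canonical height of a non-torsion point of $E(\Q)$, with $\mu(E)=\infty$ in rank $0$. Our starting point is \cite[Theorem 1]{LB19}.

\begin{theo}[Le Boudec]
\label{LB}
If $c<7/24$, then
\begin{equation}
\label{density one}
\lim_{X\to\infty}\frac{\#\{E\in\cF_{\geq1}(X):\mu(E)>c\log H(E)\}}{\#\cF_{\geq1}(X)}=1.
\end{equation}
\end{theo}

Laga and Thorne \cite{LT24,LT25} have since proved results of this kind for hyperelliptic Jacobians of every dimension. In dimension one their constant is $1/6$. Le Boudec conjectures that $\mu(E)$ almost always exceeds $H(E)^{1/12-\varepsilon}$, so that \eqref{density one} should hold for every $c$. The corresponding statement for Pell's equation, a problem which goes back to Hooley \cite{Hoo84}, was recently proved by Diao \cite{Dia26}.

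Both of our theorems concern arbitrary values of $c$. The first one is unconditional.

\begin{theorem}
\label{T1}
Let $c\geq2$ and $\varepsilon\in(0,1)$. There is a family $\cG\subset\cF$, defined by congruence conditions on $A$ and $B$, such that
\begin{equation*}
\liminf_{X\to\infty}\frac{\#\{E\in\cG_{\geq1}(X):\mu(E)>c\log H(E)\}}{\#\cG_{\geq1}(X)}\geq1-\varepsilon
\end{equation*}
and
\begin{equation*}
\liminf_{X\to\infty}\frac{\#\cG_{\geq1}(X)}{\#\cF(X)}\geq\exp\left(-C_\varepsilon\, c(\log c)^2\right),
\end{equation*}
where $C_\varepsilon$ depends only on $\varepsilon$. In particular, for every $c$, a positive proportion of all elliptic curves over $\Q$ have positive rank and satisfy $\mu(E)>c\log H(E)$.
\end{theorem}

More precisely, $\cG$ is a finite union of large families in the sense of Subsection~\ref{S family}.

To reach density one in $\cF$ itself, we assume the following case of Vojta's conjecture \cite[Conjecture 3.4.3]{Voj87}. We write $\lambda_{D,v}$ for a Weil function of a divisor $D$ at a place $v$, and $h_D$ for an associated height.

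\begin{conj}[Vojta]
\label{Vojta}
Let $W$ be a smooth projective variety over $\Q$ with canonical divisor $K_W$. Let $D$ be a reduced divisor with simple normal crossings, let $\mathcal L$ be a big divisor, and let $\theta>0$. Then, for all $P\in W(\Q)$ outside some proper Zariski closed subset,
\begin{equation*}
\lambda_{D,\infty}(P)+h_{K_W}(P)\leq\theta h_{\mathcal L}(P)+O(1).
\end{equation*}
\end{conj}

\begin{theorem}
\label{T2}
Assume Conjecture \ref{Vojta}. Then \eqref{density one} holds for every real number $c$. Moreover, for fixed $c>1/12$ and $\varepsilon>0$, and for large $X$,
\begin{equation*}
X^{3/4}\ll\#\{E\in\cF(X):\mu(E)\leq c\log H(E)\}\ll X^{3/4+\varepsilon}.
\end{equation*}
The lower bound is unconditional.
\end{theorem}

Thus both the range of $c$ and the exponent of the exceptional set are optimal. A proof of a stronger, truncated form of Conjecture~\ref{Vojta} was announced in December 2026 by OpenAI \cite[Theorem A]{Ope26}; the statement is reproduced in \cite[Theorem 2.2]{JOP26}. If that proof is correct, Theorem~\ref{T2} is unconditional. We have not verified it, and we keep Conjecture~\ref{Vojta} as a hypothesis. We have not been able to prove \eqref{density one} for all $c$ without this hypothesis, and Le Boudec's conjectured lower bound remains far out of reach.

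Here is how the proofs go. For Theorem~\ref{T1}, we view the rational points of many quadratic twists of a curve $E$ as points of $E$ over one multiquadratic field $L$. Points coming from different twists are orthogonal. If two of them have height at most $T$ and are congruent modulo $2E(L)$, their half-sum therefore has height at most $T/2$. When a fair proportion of the twists have a small point, the pigeonhole principle lets us repeat this operation as often as we wish, and we end up contradicting a lower bound of Lang's type over $L$. Divisibility by powers of $2$ of sums over a cube of twists is a familiar theme in the work of Tian \cite{Tia14} and Smith \cite{Smi17}, and our choice of twisting primes comes from Mazur and Rubin \cite{MR10}. Twists of positive rank are produced as in \cite{BSk14,BSZ14}. Since twisting by $d$ multiplies the height by $d^6$, this argument cannot by itself give density one in $\cF$.

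For Theorem~\ref{T2}, we fix $A$ and let $B$ run through an arithmetic progression with slightly fewer than $|A|^{1/4}$ terms. Vojta's inequality on a fibre product forces the small points of all the corresponding curves to lie on one plane curve of bounded degree. This use of Vojta's conjecture as a repulsion principle is due to McKinnon \cite{McK11}, and a many-variable version appears in the work of Jeong, Oh and Park \cite{JOP26}. The auxiliary curve depends on the progression, and estimating each progression separately would lose half of the saving. Instead, we compare overlapping progressions with different moduli and show that, if there were too many exceptions, their auxiliary curves would coincide. A single curve would then carry more points than Hilbert's irreducibility theorem allows.

\section{Preliminaries}

The first four subsections prepare the proof of Theorem~\ref{T1}, and the others that of Theorem~\ref{T2}.

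\subsection{A family of curves and its quadratic twists}
\label{S family}

For $E=E_{A,B}$, put $\Delta_0=\Delta_0(E)=4A^3+27B^2$. Suppose that for each prime $p$ we are given a non-empty compact open set $\Sigma_p\subset\Z_p^2\smallsetminus(p^4\Z_p\times p^6\Z_p)$ on which $\Delta_0$ does not vanish, and that $\Sigma_p=\{(A,B):p^2\nmid\Delta_0\}$ for all large $p$. We call the set of $E_{A,B}\in\cF$ with $(A,B)\in\Sigma_p$ for all $p$ a \emph{large family}. This is a special case of the notion used by Bhargava and Shankar, who proved the following in \cite[Section 3]{BS15} and \cite{BS13}.

\begin{theo}[Bhargava--Shankar]
\label{BS}
A large family contains
\begin{equation*}
\Big(\frac{2^{4/3}}{3^{3/2}}\prod_p\vol(\Sigma_p)+o(1)\Big)X^{5/6}
\end{equation*}
curves of height at most $X$. When it is ordered by height, the averages of $\#\Sel_2(E)$ and $\#\Sel_5(E)$ are $3$ and $6$ respectively.
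\end{theo}

We also need a special case of \cite[Theorem 1.4]{Zha14}.

\begin{theo}[Zhang]
\label{Zhang}
Let $E/\Q$ have good ordinary reduction at $5$ and at least two primes of multiplicative reduction. Suppose that the Galois representation on $E[5]$ is surjective, and ramified at every prime of multiplicative reduction. If $\Sel_{5^\infty}(E)$ has corank $1$, then $E(\Q)$ has rank $1$.
\end{theo}

Let $\cP$ be a finite set of primes greater than $17$. We define $\cB$ to be the set of $E_{A,B}$ such that
\begin{enumerate}
\item $\Delta_0$ is squarefree;
\item $5\nmid A\Delta_0$, $77\mid\Delta_0$, and $\Delta_0$ is a quadratic non-residue modulo $17$;
\item $x^3+Ax+B$ is irreducible modulo every $p\in\cP$.
\end{enumerate}
Note that $\Delta_0$ is then coprime to $6$ and to the primes of $\cP$. The local conditions are non-empty: take $(A,B)=(1,0)$ at $5$, $(-3,2+p)$ at $p=7,11$, and $(0,1)$ at $17$. Condition (3) holds for $(p^2-1)/3\geq p^2/4$ pairs modulo $p$. Hence $\cB$ is a large family, and
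\begin{equation}
\label{size B}
\#\cB(X)\sim\kappa X^{5/6},\qquad\kappa\gg4^{-\#\cP},
\end{equation}
with an absolute implied constant.

For a positive divisor $d$ of $17\prod_{p\in\cP}p$ and $E=E_{A,B}\in\cB$, let $E^d=E_{d^2A,d^3B}$ be the quadratic twist of $E$ by $d$. It lies in $\cF$, and
\begin{equation*}
H(E^d)=d^6H(E),\qquad\Delta_0(E^d)=d^6\Delta_0(E).
\end{equation*}
The sets $\cB^d=\{E^d:E\in\cB\}$ are pairwise disjoint large families.

\begin{lemma}
\label{L rank}
Let $d$ be a positive divisor of $\prod_{p\in\cP}p$. The curves $E\in\cB$ such that $E^d$ or $E^{17d}$ has rank $1$ have lower density at least $113/125$ in $\cB$.
\end{lemma}

\begin{proof}
Both twists have reduction of type $\mathrm I_1$ at the primes dividing $\Delta_0(E)$, and these are their only primes of multiplicative reduction. They include $7$ and $11$, and the $5$-torsion is ramified at each of them. Both twists have good ordinary reduction at $5$, since $0$ is the only supersingular $j$-invariant in characteristic $5$.

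The conductor of $E^d$ has the form $N=2^ad^2|\Delta_0(E)|$, which is coprime to $17$. As $-1$ and $2$ are squares modulo $17$, the root numbers satisfy
\begin{equation*}
w(E^{17d})=\left(\frac{-N}{17}\right)w(E^d)=-w(E^d).
\end{equation*}
The $5^\infty$-Selmer corank of an elliptic curve over $\Q$ is odd exactly when its root number is $-1$ \cite{DD10}. So one of the two twists has odd corank.

By Theorem~\ref{BS} applied to $\cB^d$ and $\cB^{17d}$, both twists satisfy $\#\Sel_5<125$ unless $E$ lies in a set of upper density at most $12/125$. The odd corank is then equal to $1$. Finally, the representation on the $5$-torsion is surjective for all curves of $\cF$ outside a set of density zero \cite{Duk97}. We conclude by Theorem~\ref{Zhang}.
\end{proof}

\subsection{On the height of points over a multiquadratic field}

Let $L$ be the field generated by the square roots of $17$ and of the primes of $\cP$, and let $G=\Gal(L/\Q)$. For $E\in\cB$, the primes dividing $\Delta_0(E)$ are unramified in $L$. This yields a lower bound of Lang's type which does not depend on $L$.

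\begin{lemma}
\label{L height}
Let $E\in\cB$ satisfy $|\Delta_0(E)|\geq H(E)^{1/2}$. Every non-zero $P\in E(L)$ satisfies
\begin{equation*}
\hat h_E(P)\geq\frac1{48}\log H(E)-O(1),
\end{equation*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
We use the N\'eron local heights $\lambda_w$, for which we refer to \cite[Chapter VI]{Sil94}. The height $\hat h_E(P)$ is the sum, over the places $v$ of $\Q$, of the average of $\lambda_w(P)$ over the places $w\mid v$ of $L$.

If $w\mid p$ and $p\mid\Delta_0$, then $E$ still has type $\mathrm I_1$ over $L_w$. So $P$ has non-singular reduction, and $\lambda_w(P)\geq\frac1{12}\log p$. At the other finite places, $j(E)=6912A^3/\Delta_0$ is integral. So $E$ has potentially good reduction, and $\lambda_w(P)\geq0$.

If $w$ is archimedean, write $E(\C)=\C^\times/q^{\Z}$ with $|q|\leq e^{-\pi\sqrt3}$, and represent one of $\pm P$ by $u$ with $|q|^{1/2}\leq|u|\leq1$. With $B_2(t)=t^2-t+1/6$, we have
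\begin{equation*}
\lambda_w(P)=\frac12B_2\Big(\frac{\log|u|}{\log|q|}\Big)\log\frac1{|q|}-\log|1-u|-\sum_{n\geq1}\log|(1-q^nu)(1-q^nu^{-1})|.
\end{equation*}
Since $B_2\geq-1/12$ and $1/|q|\ll\max\{1,|j(E)|\}\ll H(E)^{1/2}$, this is at least $-\frac1{48}\log H(E)-O(1)$. The finite places contribute at least $\frac1{12}\log|\Delta_0|\geq\frac1{24}\log H(E)$, and the lemma follows.
\end{proof}

\subsection{On Galois invariant classes modulo $2$}

\begin{lemma}
\label{L Selmer}
For $E\in\cB$, we have $\#(E(L)/2E(L))^G\leq2^{12}\,\#\Sel_2(E)$.
\end{lemma}

\begin{proof}
We may assume that $\cP$ is non-empty, as it will be in our application. Then $x^3+Ax+B$ is irreducible over $\Q$, so $E(L)[2]=0$. By inflation and restriction, $H^1(\Q,E[2])\simeq H^1(L,E[2])^G$. The Kummer map therefore identifies $(E(L)/2E(L))^G$ with a subgroup $\mathcal H$ of $H^1(\Q,E[2])$.

We claim that each $\xi\in\mathcal H$ satisfies the Selmer condition at every prime $p\neq2,17$. If $p\in\cP$, then $E(\Q_p)[2]=0$. By local duality and the Euler characteristic formula, $H^1(\Q_p,E[2])=0$. If $p\notin\cP$, then $L$ embeds in the maximal unramified extension $\Q_p^{\mathrm{ur}}$. The reduction of $E$ is good or of type $\mathrm I_1$, so $E(\Q_p^{\mathrm{ur}})$ is $2$-divisible. It follows that $\xi$ is unramified at $p$, and also that the image of $E(\Q_p)/2E(\Q_p)$ lies in the unramified subgroup of $H^1(\Q_p,E[2])$. These two groups have the same order $\#E(\Q_p)[2]$, so they are equal. This proves the claim.

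Hence the kernel of the localization of $\mathcal H$ at $2$, $17$ and $\infty$ lies in $\Sel_2(E)$. The three local cohomology groups have orders at most $64$, $16$ and $4$.
\end{proof}

From now on $\cP$ is assumed to be non-empty, and Lemma~\ref{L Selmer} is to be read with this convention.

\subsection{On lattices with many short eigenvectors}

The next lemma is the heart of the proof of Theorem~\ref{T1}. Its proof follows the pattern of the density version of Hilbert's cube lemma.

\begin{lemma}
\label{L halving}
Let a finite elementary abelian $2$-group $G$ act by isometries on a Euclidean lattice $\Lambda$. Let $j,s\geq1$ be integers, and suppose that $\#(\Lambda/2\Lambda)^G\leq2^s$. Let $\mathcal X$ be a coset of a subgroup of the character group of $G$, with
\begin{equation*}
n=\#\mathcal X\geq2^{2^j(j+1)s}.
\end{equation*}
Suppose that, for at least $2^{2-s}n$ characters $\chi\in\mathcal X$, there is a non-zero $v\in\Lambda$ with $\|v\|^2\leq T$ on which $G$ acts by $\chi$. Then $\Lambda$ contains a non-zero vector $v$ with $\|v\|^2\leq2^{-j}T$.
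\end{lemma}

\begin{proof}
An involution $\sigma$ of a finite $\mathbb F_2$-vector space satisfies $(\sigma-1)^2=0$, so it fixes a subspace of at least half the dimension. By induction, a subgroup $G'\subset G$ of index $2^i$ satisfies
\begin{equation}
\label{invariants}
\#(\Lambda/2\Lambda)^{G'}\leq2^{2^is}.
\end{equation}

The space $\Lambda\otimes\mathbb R$ is the orthogonal sum of its eigenspaces $V_\chi$. Call a set $\mathcal C$ of characters \emph{good} if there is a non-zero vector
\begin{equation*}
v_{\mathcal C}\in\Lambda\cap\bigoplus_{\chi\in\mathcal C}V_\chi\qquad\text{with}\qquad\|v_{\mathcal C}\|^2\leq T/\#\mathcal C.
\end{equation*}
Let $\mathcal Y$ be the subgroup of which $\mathcal X$ is a coset, and put $\delta_i=4\cdot2^{-2^i(i+1)s}$. We prove that, for $0\leq i\leq j$, some subgroup $\mathcal Y_i\subset\mathcal Y$ of order $2^i$ has at least $\delta_in$ good cosets in $\mathcal X$. The case $i=0$ is the hypothesis, and the case $i=j$ implies the lemma.

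Assume the assertion for some $i<j$, and let $G_i$ be the common kernel of the characters of $\mathcal Y_i$. If $\mathcal C$ is a good coset of $\mathcal Y_i$, its elements agree on $G_i$, so each element of $G_i$ sends $v_{\mathcal C}$ to $\pm v_{\mathcal C}$. The class of $v_{\mathcal C}$ thus lies in $(\Lambda/2\Lambda)^{G_i}$. Put $\gamma=\delta_i2^{-2^is}$. By \eqref{invariants}, there are at least $\gamma n$ good cosets whose vectors are all congruent modulo $2\Lambda$.

Our assumption on $n$ gives $\gamma n\geq2$, so these cosets form at least $\gamma^2n^2/4$ unordered pairs $\{\mathcal C,\mathcal C'\}$. The quotient of $\mathcal C$ by $\mathcal C'$ is a non-trivial element of $\mathcal Y/\mathcal Y_i$, and some value occurs for at least $\gamma^2n/4=\delta_{i+1}n$ pairs. Let $\mathcal Y_{i+1}$ be generated by $\mathcal Y_i$ and this value. For these pairs, the unions $\mathcal C\cup\mathcal C'$ are distinct cosets of $\mathcal Y_{i+1}$. The vector $v=(v_{\mathcal C}+v_{\mathcal C'})/2$ lies in $\Lambda$, and by orthogonality
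\begin{equation*}
0<\|v\|^2=\frac{\|v_{\mathcal C}\|^2+\|v_{\mathcal C'}\|^2}4\leq\frac T{2^{i+1}}.
\end{equation*}
So $\mathcal C\cup\mathcal C'$ is good, which completes the induction.
\end{proof}

\subsection{Vojta's inequality on a fibre product of elliptic curves}

The following lemma is the only place where Conjecture~\ref{Vojta} is applied.

\begin{lemma}
\label{L Vojta}
Assume Conjecture \ref{Vojta}. Let $N\geq1$ and $\theta>0$. There is a non-zero polynomial $\Phi$ in $2N+3$ variables over $\Q$ with the following property. Let $A,b,m,\beta_1,\dots,\beta_N\in\Z$ and $x_1,y_1,\dots,x_N,y_N\in\Q$ satisfy $\gcd(A,m)=1$ and
\begin{equation}
\label{system}
y_i^2=x_i^3+Ax_i+b+m\beta_i\qquad(1\leq i\leq N).
\end{equation}
Put $\mathbf x=(A,b,m,x_1,y_1,\dots,x_N,y_N)$. If $\Phi(\mathbf x)\neq0$, then
\begin{equation*}
|A|^{N/4}\ll_{N,\theta}|Abm\beta_1\cdots\beta_N|\exp(\theta h(1:\mathbf x)).
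\end{equation*}
\end{lemma}

\begin{proof}
Put $n=2N+3$. We first regard the coordinates of $\mathbf x$ as indeterminates, and define $\beta_i\in K=\Q(\mathbf x)$ by \eqref{system}. Let $f=Abm\beta_1\cdots\beta_N$, and consider the non-zero $n$-form
\begin{equation*}
\omega=\D A\wedge\D b\wedge\D m\wedge\D\beta_1\wedge\dots\wedge\D\beta_N\wedge\frac{\D x_1}{y_1}\wedge\dots\wedge\frac{\D x_N}{y_N}.
\end{equation*}
By resolution of singularities, $K$ has a smooth projective model $W$ with two properties. First, the maps
\begin{equation*}
\rho=(1:\mathbf x),\qquad\pi=(1:A:b:m:\beta_1:\dots:\beta_N),\qquad(x_i:y_i:1)
\end{equation*}
are morphisms to $\PP^n$, $\PP^{N+3}$ and $\PP^2$. Second, the divisors of $\omega$, $A$, $b$, $m$ and the $\beta_i$ are supported on a reduced divisor $D$ with simple normal crossings.

\emph{Step 1.} We show that every prime divisor $V$ of $W$, with valuation $\nu$, satisfies
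\begin{equation}
\label{log form}
\ord_V\omega+1\geq\nu(f)-\frac N4\nu(A).
\end{equation}
Let $z_1$ be a uniformizer for $\nu$, and let $z_2,\dots,z_n$ be units lifting a transcendence basis of the residue field. Write
\begin{equation*}
\omega=g\,\frac{\D z_1}{z_1}\wedge\D z_2\wedge\dots\wedge\D z_n,
\end{equation*}
so that $\nu(g)=\ord_V\omega+1$. Let $K'$ be a finite extension of $K$ containing $A^{1/4}$ and the roots of the $N$ cubics in \eqref{system}. We extend $\nu$ to $K'$ through an embedding into the field of Puiseux series in $z_1$ over an algebraic closure of $\Q(z_2,\dots,z_n)$. The derivations $z_1\partial/\partial z_1,\partial/\partial z_2,\dots,\partial/\partial z_n$ act term by term on such series. So each of these derivations $\partial$ satisfies
\begin{equation}
\label{log derivative}
\nu(\partial\varphi/\varphi)\geq0\qquad\text{for all non-zero }\varphi\in K'.
\end{equation}

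Label the roots $e_i,e_i',e_i''$ of the $i$th cubic so that $\nu(x_i-e_i)\geq\nu(x_i-e_i')\geq\nu(x_i-e_i'')$. The squares of the three differences of these roots add up to $-6A$, whence $\nu(A)\geq2\nu(x_i-e_i'')$. Therefore $u_i=A^{1/4}(x_i-e_i)/y_i$ satisfies
\begin{equation*}
2\nu(u_i)=\tfrac12\nu(A)+\nu(x_i-e_i)-\nu(x_i-e_i')-\nu(x_i-e_i'')\geq0.
\end{equation*}
Since $e_i$ is algebraic over $\Q(A,b,m,\beta_i)$, we may replace $\D x_i$ by $\D(x_i-e_i)$ in the definition of $\omega$. This gives
\begin{equation*}
\frac{A^{N/4}}f\,\omega=u_1\cdots u_N\,\frac{\D A}A\wedge\frac{\D b}b\wedge\frac{\D m}m\wedge\bigwedge_{i=1}^N\frac{\D\beta_i}{\beta_i}\wedge\bigwedge_{i=1}^N\frac{\D(x_i-e_i)}{x_i-e_i}.
\end{equation*}
By \eqref{log derivative}, we get $\nu(A^{N/4}g/f)\geq0$, which is \eqref{log form}.

\emph{Step 2.} Let $Z\subset\PP^{N+3}$ be the union of the hyperplane at infinity and the subspace $A=m=0$. We show that $\omega$ has no pole along $V$ if $\pi(V)\not\subset Z$. In that case $A,b,m,\beta_i$ are regular along $V$, and $A$ and $m$ do not both vanish on $V$. If $\nu(m)>0$, then $\nu(A)=0$ and $\nu(f)\geq1$, so \eqref{log form} gives $\ord_V\omega\geq0$.

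Suppose that $\nu(m)=0$. Let $U_0\subset\mathbb A^{N+3}$ be the open set $m\neq0$, and let $U\subset U_0\times(\PP^2)^N$ be the fibre product of the $N$ projective Weierstrass curves \eqref{system}. It is smooth by the Jacobian criterion. Indeed, the $i$th equation has a non-zero derivative with respect to $\beta_i$ at the affine points, and with respect to the third homogeneous coordinate at the point at infinity, and these variables occur in no other equation. The form $\D x/y$ is a regular relative differential on the smooth locus of a Weierstrass curve. Hence $\omega$ is regular wherever $U\to U_0$ is smooth. This excludes only a subset of codimension at least $2$, so $\omega$ is regular on $U$. The birational map from $W$ to $U$ is defined at the generic point of $V$, so again $\ord_V\omega\geq0$.

\emph{Step 3.} Apply Conjecture~\ref{Vojta} to $W$, $D$ and $\mathcal L=\rho^*\mathcal O(1)$. Choose $\Phi$ so that $\rho$ is an isomorphism above $\{\Phi\neq0\}\subset\mathbb A^n$, and so that the preimage of this open set avoids $D$ and the exceptional subset. A solution as in the statement with $\Phi(\mathbf x)\neq0$ then defines a point $P\in W(\Q)$.

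The point $\pi(P)$ has integral affine coordinates and $\gcd(A,m)=1$, so it does not meet $Z$ modulo any prime. In other words, the standard Weil function of $Z$ vanishes at $\pi(P)$ at every finite place. By Step 2, the polar divisor of $\omega$ is supported on $\pi^{-1}(Z)$. By functoriality of the Weil functions of closed subschemes \cite{Sil87}, its Weil functions at the finite places have bounded sum at $P$. The corresponding sum for the divisor of zeros of $\omega$ is bounded below. Hence
\begin{equation*}
h_{K_W}(P)\geq\lambda_{\dv\omega,\infty}(P)-O(1).
\end{equation*}
By Step 1, the divisor $4(D+\dv\omega)-\dv(f^4A^{-N})$ is effective. Therefore
\begin{equation*}
\lambda_{D,\infty}(P)+h_{K_W}(P)\geq\frac N4\log|A|-\log|f(P)|-O(1).
\end{equation*}
The left-hand side is at most $\theta h(1:\mathbf x)+O(1)$, which proves the lemma.
\end{proof}

\subsection{On small points along an arithmetic progression}

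In this subsection and the next two, we fix $C\geq1$ and an integer $k\geq12$, and we put $\eta=1/(3k)$. Implied constants may depend on $C$ and $k$, and $X$ is large in terms of them. For an integer $A$ with $|A|\leq X^{1/3}$, let
\begin{equation*}
t_A(x,y)=y^2-x^3-Ax,
\end{equation*}
and let $\mathcal R_A$ be the set of $(x,y)\in\Q^2$ such that $h(1:x:y)\leq C\log X$ and $t_A(x,y)$ is an integer of absolute value at most $X^{1/2}$.

\begin{lemma}
\label{L progression}
Assume Conjecture \ref{Vojta}. There is an integer $r=r(C,k)\geq1$ such that, if $X^{12\eta}\leq|A|\leq X^{1/3}$, then all but at most $r$ of the positive integers $m\leq X^{1/3}$ coprime to $A$ have the following property. For every arithmetic progression $I\subset\Z\cap[-X^{1/2},X^{1/2}]$ with common difference $m$ and at most $|A|^{1/4}X^{-\eta}$ terms, some non-zero polynomial in $\Q[x,y]$ of degree at most $r$ vanishes on $\mathcal R_A\cap t_A^{-1}(I)$.
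\end{lemma}

\begin{proof}
Apply Lemma~\ref{L Vojta} with $N=9k$ and $\theta=1/(1+CN)$, and let $r=\max\{1,\deg\Phi\}$. View $\Phi$ as a polynomial in $b$ and the $x_i,y_i$, and choose one of its non-zero coefficients $\Phi_0(A,m)$. As $|A|$ is large, $\Phi_0(A,\cdot)$ is not identically zero. We exclude its roots, of which there are at most $r$.

For any other $m$, the polynomial $\Psi=\Phi(A,b,m,\cdot)$ in the $x_i,y_i$ is non-zero for all but at most $r$ values of $b$. So we can arrange that $\Psi\neq0$ with $b=\min I-\ell m$ for some $1\leq\ell\leq r+1$. The elements of $I$ are then of the form $b+m\beta$ with $1\leq\beta\ll|A|^{1/4}X^{-\eta}$, and $|Abm|\ll X^{7/6}$.

Let $\mathcal T=\mathcal R_A\cap t_A^{-1}(I)$. If $\Psi$ were non-zero at a point of $\mathcal T^N$, Lemma~\ref{L Vojta} would give
\begin{equation*}
|A|^{N/4}\ll X^{7/6}\big(|A|^{1/4}X^{-\eta}\big)^NX=|A|^{N/4}X^{-5/6},
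\end{equation*}
which is false for large $X$. So $\Psi$ vanishes on $\mathcal T^N$. Now consider the linear map which restricts polynomials of degree at most $r$ in $\Q[x,y]$ to $\mathcal T$. We have shown that its $N$th tensor power is not injective, so the map itself is not injective.
\end{proof}

\subsection{On small points on a plane curve}

We use Walkowiak's effective form of Hilbert's irreducibility theorem \cite{Wal05}. Let $F\in\Z[t,u]$ be irreducible over $\Q$, with $\deg_uF\geq2$ and with coefficients bounded by $\|F\|$. Then, for $T\geq2$, the number of integers $|B|\leq T$ such that $F(B,u)$ has a rational root is
\begin{equation}
\label{Hilbert}
\ll T^{1/2}\big(\log(T\|F\|)\big)^{O(1)},
\end{equation}
where the implied constants depend only on $\deg F$.

\begin{lemma}
\label{L curve}
Let $|A|\leq X^{1/3}$, and let $\Gamma\subset\mathbb A^2$ be a curve of degree at most $r$ which is irreducible over $\Q$. Then $\#t_A(\mathcal R_A\cap\Gamma)\ll_rX^{1/4+\eta}$.
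\end{lemma}

\begin{proof}
Let $t$ be the image of $t_A$ in the function field of $\Gamma$. If $t$ is algebraic over $\Q$, it takes at most one rational value on $\Gamma$. So assume that $t$ is transcendental.

The rational elliptic surface $y^2=x^3+Ax+t$ has a fibre of type $\mathrm{II}^*$ at infinity, so its Mordell--Weil group is trivial \cite{OS91}. Hence one of the functions $x,y$ on $\Gamma$, say $u$, does not belong to $\Q(t)$. Let $F$ be the primitive irreducible integral polynomial with $F(t,u)=0$. It satisfies $\deg_uF\geq2$ and $\deg F\leq3r$.

Each $B\in t_A(\mathcal R_A\cap\Gamma)$ gives a rational zero $(B,u)$ of $F$ of logarithmic height $O(\log X)$. We may assume that there are more than $9r^2$ such $B$. By B\'ezout's theorem, $F$ is then determined up to a scalar by its degree and by its vanishing at $9r^2+1$ of these points. Cramer's rule gives $\log\|F\|\ll_r\log X$, and the lemma follows from \eqref{Hilbert}.
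\end{proof}

\subsection{On the number of curves with a small point and with $A$ fixed}

We now compare the curves which Lemma~\ref{L progression} attaches to different moduli.

\begin{lemma}
\label{L key}
Assume Conjecture \ref{Vojta}. For $1\leq|A|\leq X^{1/3}$, we have
\begin{equation*}
\#t_A(\mathcal R_A)\ll X^{1/2+3\eta}|A|^{-1/4}.
\end{equation*}
\end{lemma}

\begin{proof}
The bound is trivial if $|A|<X^{12\eta}$, so let $|A|\geq X^{12\eta}$. Put $S=t_A(\mathcal R_A)$, and suppose for a contradiction that
\begin{equation}
\label{many}
\#S\geq X^{1/2+3\eta}|A|^{-1/4}.
\end{equation}
For each $B\in S$, choose $P_B\in\mathcal R_A$ with $t_A(P_B)=B$. These points are distinct.

Let $\mathcal Q$ be the set of primes in $(X^\eta/2,X^\eta]$ which divide neither $A$ nor any of the exceptional integers of Lemma~\ref{L progression}. Only $O(1)$ primes are removed, so $\#\mathcal Q\gg X^\eta/\log X$. Lemma~\ref{L progression} applies to every non-empty product $m$ of at most $k$ primes of $\mathcal Q$, repetitions being allowed.

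Put $M=\lfloor|A|^{1/4}X^{-\eta}\rfloor$. For such an $m$, partition $\Z\cap[-X^{1/2},X^{1/2}]$ into \emph{$m$-cells} according to the value of
\begin{equation*}
\big(B\bmod m,\ \lfloor B/(mM)\rfloor\big).
\end{equation*}
Each cell is a progression with common difference $m$ and at most $M$ terms. We fix a polynomial for each cell as in Lemma~\ref{L progression}. For $B\in S$, we choose a curve $\Gamma_m(B)$ containing $P_B$ and defined by an irreducible factor over $\Q$ of the polynomial of the cell of $B$.

Consider two such moduli $m$ and $m'=mp$, with $p\in\mathcal Q$. The pair formed by $B\bmod m'$ and $\lfloor B/(mM)\rfloor$ determines both the $m$-cell and the $m'$-cell of $B$. Since $mM\leq X^{1/2}$, the number of values of this pair is
\begin{equation*}
\ll m'\,\frac{X^{1/2}}{mM}\ll X^{1/2+2\eta}|A|^{-1/4}\leq X^{-\eta}\#S,
\end{equation*}
by \eqref{many}. Divide $S$ into classes according to this pair and to the two curves $\Gamma_m(B)$ and $\Gamma_{m'}(B)$. Each value of the pair gives at most $r^2$ classes. Hence all but $O(X^{-\eta}\#S)$ elements $B\in S$ lie in a class with more than $r^2$ elements. For such a $B$:
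\begin{enumerate}
\item[(a)] $\Gamma_m(B)=\Gamma_{m'}(B)$, by B\'ezout's theorem;
\item[(b)] this curve contains $P_{B'}$ for some $B'\in S$ with $B'\neq B$ and $m'\mid B'-B$.
\end{enumerate}

Fix $p_1\in\mathcal Q$. Given $(p_2,\dots,p_k)\in\mathcal Q^{k-1}$, we apply the above to the $k-1$ pairs of consecutive moduli in the sequence $p_1,p_1p_2,\dots,p_1\cdots p_k$. At least half of the $B\in S$ satisfy (a) and (b) at every step. By averaging, one element $B\in S$ does so for at least half of the tuples $(p_2,\dots,p_k)$.

The curve $\Gamma=\Gamma_{p_1}(B)$ does not depend on the tuple. For each of these tuples, it contains a point $P_{B'}$ with $B'\neq B$ and $p_1\cdots p_k\mid B'-B$. A non-zero integer of absolute value at most $2X^{1/2}$ has $O(1)$ prime factors in $\mathcal Q$, so each $B'$ arises from $O(1)$ tuples. Thus
\begin{equation*}
\#t_A(\mathcal R_A\cap\Gamma)\gg(\#\mathcal Q)^{k-1}\gg X^{1/3-\eta}(\log X)^{-k}.
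\end{equation*}
As $\eta\leq1/36$, this contradicts Lemma~\ref{L curve} for large $X$.
\end{proof}

\subsection{Constructing curves with a small point}

\begin{lemma}
\label{L lower}
For large $X$, there are $\gg X^{3/4}$ curves $E\in\cF(X)$ with $H(E)\gg X$ and $\mu(E)\leq\frac1{12}\log X+O(1)$.
\end{lemma}

\begin{proof}
Consider the triples of positive integers $(A,x,y)$ with $A$ squarefree and
\begin{equation*}
X^{1/3}/20<A\leq X^{1/3}/10,\qquad x\leq X^{1/6}/10,\qquad y\leq X^{1/4}/10.
\end{equation*}
There are $\gg X^{3/4}$ of them. With $B=y^2-x^3-Ax$, the curve $E=E_{A,B}$ lies in $\cF(X)$, has height $\gg X$, and contains $P=(x,y)$.

If $P$ is torsion, then $2P$ has integral coordinates by the Lutz--Nagell theorem, so $2y\mid3x^2+A$. This holds for $O(X^{1/2+\varepsilon})$ triples. If two distinct triples $(A,x,y)$ and $(A,x',y')$ give the same curve, then $x\neq x'$ and
\begin{equation*}
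(y-y')(y+y')=(x-x')(x^2+xx'+x'^2+A)\neq0.
\end{equation*}
By the divisor bound, there are $O(X^{2/3+\varepsilon})$ such pairs. We thus obtain $\gg X^{3/4}$ distinct curves on which $P$ has infinite order.

For $Q\in E(\Q)$ with $x(Q)=w/z$ in lowest terms, put $h^*(Q)=\log\max\{|w|,X^{1/6}|z|\}$. The formula
\begin{equation*}
x(2Q)=\frac{w^4-2Aw^2z^2-8Bwz^3+A^2z^4}{4z(w^3+Awz^2+Bz^3)}
\end{equation*}
gives $h^*(2Q)\leq4h^*(Q)+O(1)$ for non-torsion $Q$, with an absolute constant. On a given curve $h^*(Q)-h(x(Q))$ is bounded, so
\begin{equation*}
\hat h_E(P)=\frac12\lim_{n\to\infty}4^{-n}h^*(2^nP)\leq\frac12h^*(P)+O(1)=\frac1{12}\log X+O(1).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $s$ and $j$ be the least positive integers such that
\begin{equation*}
3\cdot34^5\cdot2^{14-s}\leq\varepsilon,\qquad2^j\geq100c,
\end{equation*}
and put $k=2^j(j+1)s$. Then $k\ll_\varepsilon c\log c$. Choose $z$ with $17\leq z\ll k^2$ such that $(z,2z]$ contains $2k$ primes
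\begin{equation*}
p_1<p_1'<p_2<p_2'<\dots<p_k<p_k'.
\end{equation*}
Let $\cP$ be the set of these primes, and let $\cB$, $L$ and $G$ be the associated family, field and Galois group. We define
\begin{equation*}
\mathcal D=\big\{q_0q_1\cdots q_k:q_0\in\{1,17\},\ q_i\in\{p_i,p_i'\}\text{ for }1\leq i\leq k\big\},\qquad\cG=\bigcup_{d\in\mathcal D}\cB^d.
\end{equation*}
The set $\mathcal D$ has $n=2^{k+1}$ elements. Its least element is $d_0=p_1\cdots p_k$. Since $\prod_ip_i'/p_i\leq p_k'/p_1\leq2$, all its elements are at most $34d_0$. The characters $\chi_d$ of $G$ attached to the fields $\Q(\sqrt d)$, for $d\in\mathcal D$, form a coset of a subgroup of order $n$.

We first claim that if $E\in\cB$ has sufficiently large height and satisfies
\begin{equation}
\label{typical}
|\Delta_0(E)|\geq H(E)^{1/2},\qquad\#\Sel_2(E)\leq2^{s-12},
\end{equation}
then
\begin{equation}
\label{few twists}
\#\{d\in\mathcal D:\mu(E^d)\leq c\log H(E^d)\}<2^{2-s}n.
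\end{equation}
By Lemma~\ref{L height}, every non-zero point of $E(L)$ has height greater than $\frac1{50}\log H(E)$. In particular, $\Lambda=E(L)$ is a Euclidean lattice for the quadratic form $\hat h_E$, and $G$ acts on it by isometries. Lemma~\ref{L Selmer} gives $\#(\Lambda/2\Lambda)^G\leq2^s$. The map $(x,y)\mapsto(x/d,y/d^{3/2})$ embeds $E^d(\Q)$ in the $\chi_d$-eigenspace of $\Lambda$ and preserves canonical heights. Moreover, $H(E^d)\leq H(E)^2$ when $H(E)$ is large. If \eqref{few twists} failed, Lemma~\ref{L halving} with $T=2c\log H(E)$ would give a non-zero point of $E(L)$ of height at most
\begin{equation*}
2^{1-j}c\log H(E)\leq\frac1{50}\log H(E).
\end{equation*}
This contradiction proves the claim.

Now let $X$ be large, and put $Y=X/d_0^6$. Every curve of $\cG(X)$ is of the form $E^d$ with $E\in\cB(Y)$ and $d\in\mathcal D$. For each $A$, there are $O(Y^{1/4})$ integers $B$ with $|4A^3+27B^2|<Y^{1/2}$. So the first condition in \eqref{typical} fails for $O(Y^{7/12})$ curves of $\cB(Y)$. By Theorem~\ref{BS}, the second one fails for at most $(3\cdot2^{12-s}+o(1))\#\cB(Y)$ curves. Since $2^{2-s}+3\cdot2^{12-s}<2^{14-s}$, it follows from \eqref{few twists} that
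\begin{equation}
\label{numerator}
\#\{E\in\cG(X):\mu(E)\leq c\log H(E)\}\leq2^{14-s}n\,\#\cB(Y).
\end{equation}

Next, $\mathcal D$ splits into $n/2$ pairs $\{d,17d\}$, and $E^d\in\cG(X)$ for all $d\in\mathcal D$ and $E\in\cB(Y/34^6)$. The families $\cB^d$ are disjoint and $113/125>2/3$. Hence Lemma~\ref{L rank} and \eqref{size B} give
\begin{equation}
\label{denominator}
\#\cG_{\geq1}(X)\geq\frac n{3\cdot34^5}\,\#\cB(Y).
\end{equation}
By the choice of $s$, the right-hand side of \eqref{numerator} is at most $\varepsilon\,\#\cG_{\geq1}(X)$. This proves the first inequality of the theorem.

Finally, \eqref{size B} and \eqref{denominator} yield
\begin{equation*}
\liminf_{X\to\infty}\frac{\#\cG_{\geq1}(X)}{\#\cF(X)}\gg4^{-2k}d_0^{-5}\geq4^{-2k}(2z)^{-5k}\geq\exp(-O(k\log k)),
\end{equation*}
with absolute implied constants. As $k\log k\ll_\varepsilon c(\log c)^2$, this proves the second inequality.\qed

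\section{Proof of Theorem \ref{T2}}

Let $c>0$. By Silverman's comparison of heights \cite[Theorem 1.1]{Sil90}, we have
\begin{equation*}
h(x(P))\leq2\hat h_E(P)+O(\log X),
\end{equation*}
uniformly for $E\in\cF(X)$ and non-zero $P\in E(\Q)$. The Weierstrass equation gives $h(y(P))\ll h(x(P))+\log X$. So there is $C=C(c)$ such that $B\in t_A(\mathcal R_A)$ whenever $E_{A,B}\in\cF(X)$ and $\mu(E_{A,B})\leq c\log X$. There are $O(X^{1/2})$ curves with $A=0$. For the others, Lemma~\ref{L key} gives
\begin{equation*}
\#\{E\in\cF(X):\mu(E)\leq c\log H(E)\}\ll X^{1/2}+X^{1/2+3\eta}\sum_{1\leq|A|\leq X^{1/3}}|A|^{-1/4}\ll X^{3/4+3\eta}.
\end{equation*}
Here $3\eta=1/k$ is arbitrarily small, which proves the upper bound. Together with \eqref{positive rank}, it implies \eqref{density one} for every $c$. The lower bound for $c>1/12$ follows from Lemma~\ref{L lower}.\qed

\end{document}
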